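\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\KI}{K^2\tilde\times I}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\volt}{volt}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Dehn parental test\\ and the computability of minimal volume links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schmalian's theorem that one can decide whether a 3-manifold $M$ is a Dehn filling of a 3-manifold $N$, and of its application to minimal volume hyperbolic links. We show that, after twisting along discs or annuli, every filling of $N$ to $M$ uses a slope from a computable finite set. No Diophantine equation has to be solved: the fillings that give $M$ come out as finitely many explicitly parametrised families. These replace the mono-quadratic systems of the original argument, which we show cannot describe the fillings in general.
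\end{abstract}

\maketitle

\section{Introduction}

A link in a compact orientable 3-manifold $M$ is {\it hyperbolic} if the interior of its exterior carries a complete hyperbolic metric of finite volume. Write $\volt_k(M)$ for the least volume of such a link with $k$ components, and $\volt(M)$ for the least value over all $k\geq 0$. For $M=S^3$ the cases $k=1,2,4$ were settled in \cite{CM,Agol,Yoshida}. Schmalian \cite{Sch} treated arbitrary $M$ and $k$ algorithmically. This article gives a short proof of the two results below, which are Theorems 1.1--1.3 and Theorem 1.5 of that paper.

\begin{theorem}\label{thm:volume}
Let $M$ be a compact orientable 3-manifold whose boundary is a possibly empty union of tori, and let $k\geq 0$. From $M$ and $k$ one can compute a finite list of $k$-component hyperbolic links in $M$ in which every such link of minimal volume appears, up to homeomorphism of exteriors. The same holds with no restriction on the number of components. In particular, $\volt_k(M)$ and $\volt(M)$ can be computed to any precision.
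\end{theorem}

\begin{theorem}[Dehn parental test]\label{thm:main}
Given compact oriented 3-manifolds $N$ and $M$ whose boundaries are possibly empty unions of tori, one can decide whether some Dehn filling of $N$ is orientation-preservingly homeomorphic to $M$.
\end{theorem}

Both follow from a description of all the fillings of $N$ that give $M$.

\begin{definition}
Choose boundary tori $T_1,\ldots,T_l$ of $N$, called the {\it filling tori}, and a basis of each $H_1(T_i)$. Let $\F(N,M)\subset\Z^{2l}$ be the set of tuples $s=(s_1,\ldots,s_l)$ of primitive classes $s_i\in H_1(T_i)$ for which the Dehn filling $N(s)$ is orientation-preservingly homeomorphic to $M$.

A {\it polynomial family} is the image of a map $\Z^d\times SL_2(\Z)^e\to\Z^{2l}$, with $d,e\geq0$, whose coordinates are integer polynomials in the $d+4e$ entries of the argument.
\end{definition}

\begin{theorem}\label{thm:families}
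Given $M$, $N$ and the filling tori with their bases, one can compute finitely many polynomial families whose union is $\F(N,M)$.
\end{theorem}

A polynomial family is never empty, so Theorem \ref{thm:main} follows by trying each set of filling tori. By Lemma \ref{lem:family} one can also decide whether $\F(N,M)$ is finite, and list it if so.

The argument in \cite{Sch} treats all the slopes as unknowns and derives equations that are necessary and sufficient for $N(s)\cong M$. It carries symbolic slopes and gluing equations through an induction, and ends with the algorithm of Grunewald and Segal \cite{GS} for quadratic equations. We need only a necessary condition on a single slope: if every slope of $s$ is long, then some numerical invariant of $N(s)$ is too large for $N(s)$ to be $M$ (Lemma \ref{lem:key}). Up to twisting there are finitely many short slopes. We fill along each of them and start again with one filling torus fewer, retaining no side conditions.

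The counterpart of Theorem \ref{thm:families} in the original paper is \cite[Theorem 1.9]{Sch}, which asserts that $\F(N,M)$ is a projection of the solution set of a mono-quadratic system (defined in Section \ref{sec:mono}). We do not reprove that statement, or its variant \cite[Corollary 1.11]{Sch}, for the following reason.

\begin{theorem}\label{thm:counter}
There is a graph manifold $N$, with bases on its boundary tori, such that $\F(N,T^3)$ is not a projection of the solution set of any mono-quadratic system.
\end{theorem}

Thus \cite[Theorem 1.9]{Sch} is false as stated, and Theorem \ref{thm:families} recovers the algorithms deduced from it. Theorem \ref{thm:counter} is not used in any other proof.

\subsection{Conventions}
\begin{itemize}
\item[-] A manifold is a compact oriented 3-manifold, possibly disconnected, whose boundary is a possibly empty union of tori. It is given by a triangulation. Homeomorphisms preserve orientation.
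\item[-] A {\it slope} on a torus $T$ is a primitive class in $H_1(T)$. The intersection form is $\langle\cdot,\cdot\rangle$, taken with the boundary orientation on boundary tori. Slopes $a,b$ are {\it parallel} if $\langle a,b\rangle=0$.
\item[-] $\KI$ is the orientable $I$-bundle over the Klein bottle. We count $S^3$ and $S^2\times S^1$ as lens spaces.
\item[-] ``One can compute'' means that a single algorithm produces the output from the given data.
\end{itemize}

\section{Acknowledgements}

Several ideas are taken from \cite{Sch}: following the JSJ-decomposition through a filling, singling out the components that become $D^2\times S^1$, $T^2\times I$ or $\KI$, and the volume recursion of Section \ref{sec:volume}. Lemma \ref{lem:chain} is an elementary substitute for the growth estimate inside \cite[Lemma 4.5]{Sch}.

For $M=S^3$, the scheme of finding one short meridian and recursing is due to Matou\v sek, Sedgwick, Tancer and Wagner \cite{MSTW}, following Jaco and Sedgwick \cite{JS}. De Mesmay and Tancer \cite{dMT} recently made it run in doubly exponential time. These papers use normal surfaces. The role of disc and annulus twists in producing infinitely many fillings to $S^3$ is studied by Gordon \cite{Gordon}. Inductions over partial fillings and JSJ-components appear in work of Rieck and Yamashita \cite{RY}, and the parental test for hyperbolic manifolds is considered by Haraway \cite{Haraway}. The intersection numbers and Euler numbers in the last step of Lemma \ref{lem:key} go back to Waldhausen \cite{Wald}, and Kuperberg \cite{Kup} decorates JSJ-tori in a similar way.

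\section{Preparatory Results}

This section collects the standard results that we use. The first is the case $l=0$ of Theorem \ref{thm:families}.

\begin{theorem}[{\cite{Kup}, \cite[Theorem 3.1]{Lack}}]\label{thm:homeo}
One can decide whether two manifolds are homeomorphic.
\end{theorem}

The oriented statement follows from the unoriented one: take the connected sum of each component with a chiral lens space that is not, with either orientation, a summand of the inputs.

\subsection{The JSJ-Decomposition}

A connected manifold has a unique prime decomposition, and a prime manifold with non-empty boundary is irreducible. In a connected irreducible manifold there is a minimal collection of disjoint incompressible tori, unique up to isotopy, that cuts it into hyperbolic and Seifert fibred pieces. These are its {\it JSJ-tori} and {\it JSJ-components}. We also regard each of the reducible Seifert fibred spaces, $S^2\times S^1$ and $\mathbb RP^3\#\mathbb RP^3$, as its own single JSJ-component.

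Call a collection of disjoint tori in a connected manifold {\it reduced} if:
\begin{itemize}
\item[-] each complementary piece is hyperbolic or Seifert fibred, and is not $D^2\times S^1$ or $T^2\times I$;
\item[-] on each torus with Seifert fibred pieces on both sides, the two fibres are non-parallel, for every choice of fibrations of those pieces.
\end{itemize}

\begin{theorem}[{\cite[Sections 1.6 and 1.7]{AFW}}]\label{thm:jsj}
If a connected irreducible manifold has non-empty boundary and is not $D^2\times S^1$ or $T^2\times I$, then its JSJ-tori form a reduced collection. Conversely, a connected manifold containing a non-empty reduced collection is irreducible and has that collection as its JSJ-tori.
\end{theorem}

\begin{theorem}[\cite{JT,Kup}]\label{thm:compute}
One can compute prime decompositions and JSJ-tori. On each JSJ-component one can compute a Seifert fibration or a hyperbolic structure, the latter given by a geodesic triangulation.
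\end{theorem}

\subsection{Hyperbolic Manifolds}

From the geodesic triangulation of a hyperbolic manifold $X$ one can approximate its volume and its Euclidean cusp tori to any precision. One can also compute a positive lower bound for the length $\sys(X)$ of a shortest closed geodesic; see for example \cite{HW}. Indeed, every closed geodesic meets the compact part left after removing small cusp neighbourhoods, and there the triangulation bounds the injectivity radius from below.

The {\it normalised length} $\hat L(a)$ of a slope is its length on the cusp torus rescaled to have area $1$. By Mostow--Prasad rigidity it is preserved by homeomorphisms. One can compute a finite set containing all slopes whose normalised length is at most a given number.

\begin{theorem}[Effective hyperbolic Dehn filling]\label{thm:hyp}
Given a hyperbolic manifold $X$ and a rational $\varepsilon>0$, one can compute a finite set $E(X,\varepsilon)$ of slopes on $\partial X$ with the following property. If $X'$ is obtained by filling one or more boundary tori along slopes outside $E(X,\varepsilon)$, then $X'$ is hyperbolic, $\sys(X')<\varepsilon$, and $\vol(X)-\varepsilon<\vol(X')<\vol(X)$.
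\end{theorem}

\begin{proof}
Define $L>0$ by $L^{-2}=\sum\hat L(s_i)^{-2}$, summing over the filling slopes. If $L\geq7.823$, then $X'$ is hyperbolic and the cores are isotopic to geodesics of length at most $2\pi/(L^2-28.78)$. This is \cite[Theorem 5.17 and Corollary 6.13]{FPS}, building on \cite{HK}. If all the slopes have length at least $\ell>2\pi$ on disjoint cusp neighbourhoods, then $\vol(X')\geq(1-4\pi^2/\ell^2)^{3/2}\vol(X)$ \cite[Theorem 1.1]{FKP}. Filling strictly decreases volume \cite[Theorem 6.5.6]{Thurston}. So it suffices to exclude the slopes below a computable length.
\end{proof}

Following \cite{Sch}, call a filling of a hyperbolic manifold {\it strongly non-exceptional} if every subset of its slopes gives a hyperbolic filling.

\begin{theorem}[J\o rgensen--Thurston]\label{thm:JT}
Given $V$, one can compute a finite list of hyperbolic manifolds such that every connected hyperbolic manifold of volume at most $V$ is a strongly non-exceptional filling of a member of the list.
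\end{theorem}

\begin{proof}
By \cite[Theorem 1.1 and Proposition 1.2]{KR} there is a universal integer $K$ such that each such manifold contains a possibly empty geodesic link whose exterior has a triangulation with at most $KV$ tetrahedra. The exterior of every sublink is hyperbolic \cite{Kojima}. List the hyperbolic manifolds with such a triangulation, with both orientations.
\end{proof}

\subsection{Seifert Fibred Spaces}

Let $X$ be a connected Seifert fibred space. On each boundary torus take a basis $\mu,\lambda$, where $\lambda$ is the fibre and $\langle\mu,\lambda\rangle=1$. Filling along $p\mu+q\lambda$ with $p\neq0$ extends the fibration, and the core becomes a fibre of multiplicity $|p|$. If every boundary torus is filled in this way, the resulting closed fibration has Euler number $c+\sum q_i/p_i$, where $c\in\mathbb Q$ depends only on the fibration of $X$ and the bases. The sign convention will not matter.

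The {\it weight} of a fibration is the number of boundary tori plus the number of singular fibres. A fibration is {\it degenerate} if its base surface is planar (a sphere with zero or more holes) and its weight is at most $2$.

\begin{theorem}[{\cite[Theorem VI.18]{Jaco}, \cite[Theorem 2.3]{Hatcher}}]\label{thm:sfs}
Let $X$ be a connected Seifert fibred space.
\begin{enumerate}
\item Suppose $\partial X\neq\emptyset$. The fibration is degenerate exactly when $X$ is $D^2\times S^1$ or $T^2\times I$. Otherwise it is unique up to isotopy, unless $X\cong\KI$. That manifold has exactly two fibrations, with non-parallel fibres. One is over the M\"obius band with no singular fibre, and the other is over the disc with two singular fibres of multiplicity $2$.
\item If $X$ is closed, it has finitely many non-degenerate fibrations up to isomorphism, and one can compute their Seifert invariants.
\end{enumerate}
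\end{theorem}

Part (2) is read off from the classification as follows. Distinct non-degenerate fibrations of one closed manifold occur only in explicit pairs: over $S^2(2,2,p)$ and $\mathbb RP^2$, or over $S^2(2,2,2,2)$ and the Klein bottle. If $X$ has a degenerate fibration, it is a lens space, and the only possible non-degenerate fibrations are those over $\mathbb RP^2$ with single invariant $\pm1/p$, where $4p=|H_1(X)|$.

Finally, let $T\neq T'$ be boundary tori of $X$, with fibres $\lambda,\lambda'$. The Dehn twist $h$ along a vertical annulus joining them is a homeomorphism of $X$ that fixes the other boundary tori pointwise. Its $n$-th power acts by
\begin{equation}\label{eq:twist}
x\mapsto x+n\langle x,\lambda\rangle\lambda\ \text{ on }H_1(T),\qquad
x\mapsto x-n\langle x,\lambda'\rangle\lambda'\ \text{ on }H_1(T').
\end{equation}

\section{Polynomial Families and Chains}

We need two elementary facts about polynomials.

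\begin{lemma}\label{lem:family}
A polynomial family $\mathcal P\subset\Z^{2l}$ is a single point or infinite, and one can decide which. Given finite sets $E_1,\ldots,E_l\subset\Z^2$, one can decide whether some $s\in\mathcal P$ has $s_i\notin E_i$ for all $i$, and find one if so.
\end{lemma}

\begin{proof}
Substitute
$\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$
for each matrix parameter. This gives a polynomial map $\psi\colon\Z^{d+3e}\to\mathcal P$. For real $a,b,c$ these products include every matrix of $SL_2(\mathbb R)$ with non-zero lower left entry, so they are dense. Hence a polynomial $f$ vanishes on $\mathcal P$ if and only if $f\circ\psi$ is the zero polynomial. In particular, $\mathcal P$ is a point if $\psi$ is constant, and it is infinite otherwise. For the second claim take $f(s)=\prod_i\prod_{v\in E_i}\|s_i-v\|^2$. If $f\circ\psi\neq0$, search for an integer point where it does not vanish.
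\end{proof}

Call an integer polynomial $f(n_1,\ldots,n_r)$ {\it full} if it has degree at most $1$ in each variable and the coefficient of $n_1\cdots n_r$ is non-zero. For $r=0$ this means a non-zero constant. Suppose $r\geq1$, let $c$ be the sum of the absolute values of the other coefficients, and let $n=\min|n_i|$. If $n>c$, then
\begin{equation}\label{eq:growth}
|f(n_1,\ldots,n_r)|\geq|n_1\cdots n_r|\,(1-c/n)\geq n-c.
\end{equation}

A {\it bead} is a copy of $P\times S^1$, where $P$ is a pair of pants, with boundary tori $T^-,T,T^+$. Write $\mu^-,\mu,\mu^+$ for the boundary curves of $P$ and $\lambda$ for the fibre. Filling $T$ along $\mu+n\lambda$ gives $T^2\times I$, in whose homology $\mu^-+\mu^+=n\lambda$. So the product structure induces the isomorphism
\begin{equation}\label{eq:bead}
H_1(T^-)\to H_1(T^+),\qquad x\mapsto Ax+n\langle x,\lambda\rangle\lambda,
\qquad\text{where } A\mu^-=-\mu^+,\ A\lambda=\lambda.
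\end{equation}

\begin{lemma}\label{lem:chain}
Glue $r\geq1$ beads in a row, $T_j^+$ to $T_{j+1}^-$, so that consecutive fibres $\lambda_j,\lambda_{j+1}$ are non-parallel. Fill the middle torus of the $j$-th bead along $\mu_j+n_j\lambda_j$, and let $\Phi\colon H_1(T_1^-)\to H_1(T_r^+)$ be the resulting isomorphism.
\begin{enumerate}
\item If $a$ is a slope on $T_1^-$ not parallel to $\lambda_1$, and $b$ is a slope on $T_r^+$ not parallel to $\lambda_r$, then $\langle\Phi a,b\rangle$ is a full polynomial in $n_1,\ldots,n_r$.
\item If $T_r^+$ is identified with $T_1^-$ so that $\lambda_r,\lambda_1$ are non-parallel, then $\tr\Phi$ is a full polynomial in $n_1,\ldots,n_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Phi$ is a composition of the maps \eqref{eq:bead}, so it has degree at most $1$ in each $n_j$. The coefficient of $n_1\cdots n_r$ is the map $x\mapsto\gamma\langle x,\lambda_1\rangle\lambda_r$, where $\gamma=\pm\prod_{j<r}\langle\lambda_j,\lambda_{j+1}\rangle\neq0$. The coefficients in (1) and (2) are therefore $\gamma\langle a,\lambda_1\rangle\langle\lambda_r,b\rangle$ and $\gamma\langle\lambda_r,\lambda_1\rangle$, and both are non-zero.
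\end{proof}

\section{Finding Minimal Volume Links}\label{sec:volume}

\begin{proof}[Proof of Theorem \ref{thm:volume} assuming Theorem \ref{thm:families}]
Orient $M$. By distributing the $k$ link components among the components of $M$ in all possible ways, we may assume that $M$ is connected. For $k=0$ we test whether $M$ is hyperbolic, so let $k\geq1$.

Let $m$ be the number of boundary tori of $M$. Call a manifold {\it admissible} if it is hyperbolic, has $m+k$ boundary tori and has a Dehn filling to $M$. These are exactly the exteriors of the hyperbolic $k$-component links in $M$. Admissibility is decidable by Theorems \ref{thm:main} and \ref{thm:compute}. A link with a given admissible exterior can be found by enumerating links and using Theorem \ref{thm:homeo}. Call an admissible manifold {\it minimal} if no admissible manifold has smaller volume.

Every connected manifold contains a hyperbolic knot \cite{Myers}. Applying this $k$ times shows that an admissible manifold exists. Find one by enumeration, and let $V$ be an upper bound for its volume. By Theorem \ref{thm:JT} it now suffices to do the following: given a hyperbolic $N$, compute a finite list of admissible manifolds that includes every minimal one that is a strongly non-exceptional filling of $N$.

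Let $N$ have $m+k+b$ boundary tori, and induct on $b$. If $b\leq0$, output $N$ if it is admissible and nothing otherwise. Let $b>0$. By Theorem \ref{thm:families} and Lemma \ref{lem:family}, applied to every choice of tori, we can decide whether some filling of $N$ to $M$ has at least $b$ of its $k+b$ slopes outside $E(N,1)$.
\begin{itemize}
\item[-] If not, every admissible filling of $N$ uses a slope of $E:=E(N,1)$.
\item[-] If so, filling along $b$ such slopes gives an admissible $X$ with $\vol(X)<\vol(N)$. By approximating both volumes, find $\varepsilon>0$ with $\vol(X)<\vol(N)-\varepsilon$. A filling that avoids $E:=E(N,\varepsilon)$ has larger volume than $X$, so it is not minimal.
\end{itemize}
In both cases, a minimal strongly non-exceptional filling of $N$ uses some $a\in E$. Then $N(a)$ is hyperbolic and the remaining slopes give a strongly non-exceptional filling of it. We apply the induction hypothesis to each hyperbolic $N(a)$ with $a\in E$.

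Now let the number of components be unrestricted, and take the bound $V$ found for $k=1$. The exterior of a minimal volume link is a filling of a manifold in the list of Theorem \ref{thm:JT}, which bounds its number of components. So we take the union of finitely many of the lists above. Finally, $\volt_k(M)$ and $\volt(M)$ are the least volumes in the respective lists.
\end{proof}

\section{Recognising Dehn Ancestry}

In this section we prove Theorem \ref{thm:families}.

\subsection{Proof Sketch}

Suppose every slope of $s$ is long. A hyperbolic JSJ-component that is filled acquires a short geodesic. A Seifert fibred one acquires a fibre of high multiplicity or a large Euler number, unless it degenerates. The components that degenerate line up in chains of beads, and by Lemma \ref{lem:chain} each chain produces a large intersection number or trace. All of these quantities are bounded in $M$. So some slope is short, and we induct on the number of filling tori.

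Twisting along an annulus changes slopes without changing the filled manifold. We therefore measure slopes in a way that is invariant under such twists.

\subsection{The Size of a Slope}

Let $N$ be connected and irreducible, with $l\geq1$ filling tori, and not $D^2\times S^1$ or $T^2\times I$. Fix a fibration of each Seifert fibred JSJ-component. On each filling torus $T_i$ choose a basis $\mu_i,\lambda_i$ with $\langle\mu_i,\lambda_i\rangle=1$, taking $\lambda_i$ to be the fibre if $T_i$ lies in a Seifert fibred component.

\begin{definition}
The torus $T_i$ is {\it twistable} if it lies in a Seifert fibred JSJ-component that contains another torus of $\partial N$, whether a filling torus or not. The {\it size} of a slope $p\mu_i+q\lambda_i$ is $|p|$ if $T_i$ is twistable, and $|p|+|q|$ otherwise.
\end{definition}

\begin{lemma}\label{lem:key}
Given such an $N$ and a connected manifold $M$, one can compute a number $B$ such that every $s\in\F(N,M)$ contains a slope of size at most $B$.
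\end{lemma}

\subsection{Proof of Theorem \ref{thm:families}}

\begin{proof}[Proof of Theorem \ref{thm:families} assuming Lemma \ref{lem:key}]
We induct on $l$. The case $l=0$ is Theorem \ref{thm:homeo}, so let $l\geq1$.

Let $N'$ be the prime summand containing $T_1$ of the relevant component of $N$. Write $s'$ for the part of $s$ lying on $\partial N'$. Then $N(s)$ is obtained from $N'(s')$ by connected sum and disjoint union with manifolds that do not depend on $s'$. This has two consequences. First, a homeomorphism of $N'$ that preserves each boundary torus acts on $\Z^{2l}$ preserving $\F(N,M)$. Second, if $N(s)\cong M$, then $N'(s')$ belongs to the finite list $\mathcal M$ of connected sums of subcollections of the prime summands of a component of $M$. The empty sum is $S^3$.

\medskip
{\bf Claim.} One can compute finitely many triples $(i,a,G)$, where $a$ is a slope on $T_i$ and $G$ is a group of linear maps of $\Z^{2l}$ preserving $\F(N,M)$, such that:
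\begin{itemize}
\item[-] each $G$ is the image of a homomorphism from $\Z$ or $SL_2(\Z)$ whose entries are integer polynomials;
\item[-] for each $s\in\F(N,M)$ there are a triple and an element $g\in G$ with $(gs)_i=a$.
\end{itemize}

If $N'\cong T^2\times I$, let $SL_2(\Z)$ act on the torus factor. This action is transitive on the slopes of $T_1$, so one triple suffices.

For the other cases, note that the slopes $p\mu+q\lambda$ with $|p|\leq B$ form finitely many orbits under $(p,q)\mapsto(p,q+p)$, since each orbit has a member with $|q|\leq\max(|p|,1)$.

If $N'\cong D^2\times S^1$, let $\lambda$ be its meridian. Twisting along the meridian disc induces this map. Filling along $p\mu+q\lambda$ gives first homology $\Z/p\Z$, so $\mathcal M$ bounds $|p|$. Take $G$ to be generated by the twist, with one slope from each orbit.

Otherwise apply Lemma \ref{lem:key} to $N'$ and each member of $\mathcal M$, and let $B$ be the largest bound obtained. On a filling torus of $N'$ that is not twistable, take all the slopes of size at most $B$, with $G$ trivial. On a twistable one, the twist \eqref{eq:twist} towards another torus of $\partial N'$ extends by the identity to $N'$ and induces $(p,q)\mapsto(p,q+p)$. Take $G$ to be generated by this twist, with one slope from each orbit with $|p|\leq B$. This proves the claim.

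\medskip
For each triple, the set $\F_{i,a}=\{s\in\F(N,M)\mid s_i=a\}$ is obtained from $\F(N(a),M)$ by inserting the constant entry $a$. Since $N(a)$ has $l-1$ filling tori, by induction we can compute $\F_{i,a}$ as a finite union of polynomial families. By the claim,
$$\F(N,M)=\bigcup_{(i,a,G)}G\cdot\F_{i,a}.$$
If $\mathcal P$ is a polynomial family, then so is $G\cdot\mathcal P$, with one more parameter.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

\begin{proof}
Let $|s|$ be the least size of a slope of $s$. We consider only $s$ with $|s|>2$. Changing signs, write $s_i=p_i\mu_i+q_i\lambda_i$ with $p_i\geq0$. If $T_i$ lies in a Seifert fibred component, then $p_i\geq1$, and $p_i\geq3$ if $T_i$ is twistable. For each $T_i$ in a Seifert fibred component, fix which of
$$p_i=1,\qquad p_i=2,\qquad p_i\geq3$$
holds. There are finitely many such choices, so it suffices to find $B$ for each. From now on $s$ conforms to one choice.

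Say that a statement holds {\it eventually} if one can compute $B$ such that it holds whenever $|s|>B$. Call a quantity depending on $s$ {\it large} if, given any $R$, one can compute $B$ such that the quantity exceeds $R$ whenever $|s|>B$. We must show that eventually $N(s)\not\cong M$.

Note that if $T_i$ lies in a Seifert fibred component and $p_i\leq2$, then $T_i$ is the only torus of $\partial N$ in that component, and $|q_i|$ is large.

\medskip
{\bf Step 1: Chains.} By Theorems \ref{thm:jsj} and \ref{thm:sfs}, the fibrations of the JSJ-components of $N$ are non-degenerate. Call a JSJ-component {\it thin} if it is Seifert fibred, has planar base and weight $3$, and contains a filling torus $T_i$ with $p_i=1$. Call all the other components {\it thick}.

From each thin component, cut off fibred neighbourhoods of its singular fibres, and call these solid tori {\it caps}. What remains is a bead with middle torus $T_i$. By \eqref{eq:twist} we can choose its product structure so that $\mu=\mu_i$. Its parameter in \eqref{eq:bead} is then $q_i$, and $|q_i|$ is large.

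Now $N$ is cut along tori into beads, caps and thick components. For each side of each cutting torus choose a {\it reference slope} on that torus, independent of $s$:
\begin{itemize}
\item[-] for a bead or a thick Seifert fibred component, take the fibre;
\item[-] for a cap, take the meridian;
\item[-] for a hyperbolic component, take any slope not parallel to the reference slope of the other side.
\end{itemize}
The two reference slopes on each cutting torus are non-parallel. This uses that the JSJ-tori are reduced and that the meridian of a cap is not a fibre.

A {\it chain} is a connected component of the union of the beads. It is a cycle or a row. If it is a cycle, it is all of $N$, and $N(s)$ is a torus bundle with monodromy $\Phi$. By Lemma \ref{lem:chain}(2) and \eqref{eq:growth}, $|\tr\Phi-2|$ is large. When non-zero, this is the order of the torsion of $H_1(N(s))$, so we are done.

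If a chain is a row, let $a,b$ be the reference slopes of the pieces beyond its two ends. By Lemma \ref{lem:chain}(1) and \eqref{eq:growth},
\begin{equation}\label{eq:large}
|\langle\Phi a,b\rangle|\text{ is large.}
\end{equation}
If both of these pieces are caps, then $N(s)$ is a lens space whose first homology has this large order, and again we are done.

So we may assume that every chain is one of two kinds. A {\it bridge} has thick components at both ends, and becomes $T^2\times I$ after filling. Any other chain has a cap at one end, and together with this cap we call it a {\it tail}. After filling, a tail is a solid torus attached to a thick component. By \eqref{eq:large}, its meridian has large intersection number with the reference slope of that component.

For each thick component $X$, let $\hat X$ be the result of filling the filling tori in $X$ and attaching the adjacent filled tails. This is a Dehn filling of $X$. Collapsing each filled bridge to a torus, we obtain a collection of tori $\mathcal T$ that cuts $N(s)$ into the manifolds $\hat X$.

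\medskip
{\bf Step 2: Eventually the $\hat X$ are the JSJ-components of $N(s)$.} Suppose $X$ is hyperbolic. The slopes along which it is filled eventually avoid any given finite set. By Theorem \ref{thm:hyp}, $\hat X$ is eventually hyperbolic, and $1/\sys(\hat X)$ is large unless $\hat X=X$.

Suppose $X$ is Seifert fibred. Its fibration eventually extends to $\hat X$, and each tail and each twistable torus contributes a fibre of large multiplicity. A filling that creates a singular fibre leaves the weight unchanged. So the weight drops only if $X$ contains a torus with $p_i=1$, and then it drops by exactly one. Since $X$ is not thin, the fibration of $\hat X$ is non-degenerate.

If $\mathcal T$ is empty, there is nothing more to prove. Otherwise, by Theorem \ref{thm:jsj}, it remains to check that fibres on the two sides of a torus of $\mathcal T$ are non-parallel.

By Theorem \ref{thm:sfs}, the only fibre on a boundary torus of a Seifert fibred $\hat X$ is the fibre $\lambda$ of $X$, unless $\hat X\cong\KI$. In that case all multiplicities are at most $2$, so eventually $X$ has no tail. Thus either $\hat X=X$, or $X$ contains exactly one filling torus $T_i$, with $p_i\in\{1,2\}$. In the second case
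$$s_i=h^n(\sigma),\qquad \sigma=p_i\mu_i+(p_i-1)\lambda_i,$$
where $h$ is the twist between the two boundary tori of $X$, and $|n|$ is large. Let $\nu$ be the second fibre of the fixed manifold $X(\sigma)\cong\KI$. The map $h^n$ extends to a homeomorphism $X(\sigma)\to\hat X$. So by \eqref{eq:twist} the second fibre of $\hat X$ is $\nu-n\langle\nu,\lambda\rangle\lambda$, where $\langle\nu,\lambda\rangle\neq0$.

Hence every fibre of $\hat X$ on a torus of $\mathcal T$ has the form $a$ or $\nu+nca$. Here $a$ is a fibre of some fibration of $X$, the slope $\nu$ and the integer $c\neq0$ are fixed, and $|n|$ is large.

Take one such fibre on each side of a torus of $\mathcal T$, associated with fibres $a$ and $a'$. Their intersection number is a polynomial in the parameters of the bridge, if there is one, and at most two further parameters $n,n'$. These parameters belong to distinct filling tori, and the polynomial has degree at most $1$ in each. Its top coefficient is a non-zero multiple of that of $\langle\Phi a,a'\rangle$, where $\Phi$ is the identity if there is no bridge. Since the JSJ-tori of $N$ are reduced, $\langle\Phi a,a'\rangle$ is full: directly if there is no bridge, and by Lemma \ref{lem:chain}(1) otherwise. So the intersection number is also a full polynomial. It is either a non-zero constant or, by \eqref{eq:growth}, eventually non-zero.

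\medskip
{\bf Step 3: Comparison with $M$.} By Step 2 we are done unless $M$ is irreducible or Seifert fibred. Compute its JSJ-components. Let $L_0$ bound the normalised lengths of the reference slopes of the hyperbolic components of $N$. On each JSJ-torus of $M$ compute a finite set of {\it marked} slopes. It should contain the fibres of all non-degenerate fibrations of the adjacent Seifert fibred components, and all slopes of normalised length at most $L_0$ in the adjacent hyperbolic components.

Using Theorem \ref{thm:sfs}, compute $C\geq1$ that bounds each of the following finitely many numbers:
\begin{itemize}
\item[(a)] $1/\sys(Y)$ for each hyperbolic component $Y$ of $M$, and the multiplicities in each non-degenerate fibration of a component of $M$;
\item[(b)] $|\langle a,b\rangle|$ for marked slopes $a,b$ on the same torus;
\item[(c)] the absolute Euler number of each closed fibration obtained from a non-degenerate fibration of a component disjoint from $\partial M$ by filling all its boundary tori, if any, along marked slopes that are not fibres.
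\end{itemize}

Take $|s|$ so great that Step 2 applies, and that \eqref{eq:large} and the large multiplicities and inverse systoles of Step 2 all exceed $C$. Suppose there is a homeomorphism $N(s)\to M$. After an isotopy, it takes the $\hat X$ to the JSJ-components of $M$.

By (a), every hyperbolic $X$ has $\hat X=X$, there are no tails, and $p_i\leq C$ for every filling torus in a thick component. In particular, the reference slopes of all thick components are sent to marked slopes. By (b) and \eqref{eq:large}, there are then no bridges. So there are no thin components.

The torus $T_1$ therefore lies in a thick Seifert fibred component $X$. It is not twistable, by (a), so it is the only torus of $\partial N$ in $X$. Fill each boundary torus of $\hat X=X(s_1)$ along the reference slope of the opposite side. These slopes are marked, are not fibres of $X$, and do not depend on $s$. The result is a closed fibration with Euler number $e_0+q_1/p_1$, for a computable constant $e_0$. By (c), $|q_1|\leq p_1(C+|e_0|)$, and hence
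$$|s|\leq p_1+|q_1|\leq C(1+C+|e_0|).$$
This eventually fails, so eventually $N(s)\not\cong M$.
\end{proof}

\section{Mono-Quadratic Systems}\label{sec:mono}

We recall the notion used in \cite{Sch}. A {\it clause} is a finite conjunction of linear equations, linear inequalities and quadratic equations over $\Z$, together with a partition of the variables. Each condition must use variables from only one part, and each part may carry at most one quadratic equation. A {\it mono-quadratic system} is a finite disjunction of clauses. Grunewald and Segal \cite{GS} give an algorithm that decides whether one quadratic equation and finitely many linear inequalities have a common integer solution. Applied to each part, it decides whether a clause is solvable.

Call a subset of $\Z^n$ {\it mono-quadratic} if it is a coordinate projection of the solution set of such a system. This property is preserved when we fix the value of a coordinate, or substitute $cx+d$ for a coordinate $x$.

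\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $m\geq1$ put
$$W_m=\{(u,x,y,z)\in\Z\times(\Z^m)^3\mid z_i=x_iy_i\text{ for all }i,\ \ u=x_1+\cdots+x_m\}.$$

{\bf Claim 1.} There is a graph manifold $N_m$ such that if $\F(N_m,T^3)$ is mono-quadratic, then so is $W_m$.

Let $\Sigma$ be a torus with $m+1$ holes. Let $T_0,\ldots,T_m$ be the boundary tori of $\Sigma\times S^1$, with section and fibre bases $\mu_i,\lambda_i$. Filling along the slopes $p_i\mu_i+q_i\lambda_i$ gives $T^3$ exactly when every $p_i=\pm1$ and $\sum q_i/p_i=0$. Indeed, the fundamental group surjects onto $\langle\alpha,\beta\mid[\alpha,\beta]^{p_i}\rangle$, which is non-abelian unless $p_i=\pm1$. When every $p_i=\pm1$, the filling is a circle bundle over the torus with Euler number $\sum q_i/p_i$.

Form $N_m$ by gluing the torus $T^+$ of a bead to each $T_i$ with $i\geq1$, so that the fibre of the bead is $\mu_i$. On its torus $T^-$ use the basis $A^{-1}\mu_i,A^{-1}\lambda_i$, which is positively oriented. If the middle torus is filled along $(1,y)$, then \eqref{eq:bead} sends the class $(z,x)$ on $T^-$ to $(z-xy)\mu_i+x\lambda_i$.

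Now use the class $(1,-u)$ on $T_0$, and the classes $(1,3y_i)$ and $(3z_i+1,x_i)$ on the $i$-th bead. For $i\geq1$ this gives $p_i=1+3(z_i-x_iy_i)$ and $q_i=x_i$. So these classes form an element of $\F(N_m,T^3)$ exactly when $(u,x,y,z)\in W_m$. This proves Claim 1.

\medskip
{\bf Claim 2.} For some $m$, the set $W_m$ is not mono-quadratic.

By the solution of Hilbert's tenth problem \cite{Mat}, there are a non-computable set $D\subset\Z$ and a finite system of polynomial equations in integers $w_0,w_1,\ldots$ that has a solution with $w_0=n$ exactly when $n\in D$. Adding unknowns, we may assume that it consists of linear equations and $r$ equations of the form $w_aw_b=w_c$. Put $m=2r$.

Let $\Lambda_n$ be the linear system obtained by adding $w_0=n$, introducing one more unknown $t$, and replacing the $j$-th equation $w_aw_b=w_c$ by
$$x_{2j-1}=w_a+t,\quad y_{2j-1}=w_b+t,\quad x_{2j}=w_a+w_b+t,\quad y_{2j}=t,\quad z_{2j-1}-z_{2j}=w_c.$$
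We have $(w_a+t)(w_b+t)-(w_a+w_b+t)t=w_aw_b$. So $n\in D$ exactly when $\Lambda_n$ has a solution with $(u,x,y,z)\in W_m$. In that case, keeping $w$ fixed, there is such a solution for every $t$.

Suppose a mono-quadratic system projects onto $W_m$, and let $n\in D$. For $t$ sufficiently great, all $x_i(t)$ and $y_i(t)$ are positive, and they increase strictly with $t$. There are finitely many clauses, so for two such values $t<t'$ the corresponding points of $W_m$ extend to solutions of the same clause $\mathcal S$.

Let $J$ be the part of $\mathcal S$ that contains $u$. Using the solution for $t'$ on $J$ and the solution for $t$ on the other parts, we get another solution of $\mathcal S$, and so another point of $W_m$. At this point, $u=\sum x_i$ forces every $x_i$ to lie in $J$. Next, $z_i=x_i(t')y_i>z_i(t)$ forces $z_i\in J$. Finally, $z_i(t')=x_i(t')y_i$ forces $y_i\in J$.

Thus $n\in D$ if and only if $\mathcal S\wedge\Lambda_n$ is solvable for some clause $\mathcal S$ in which $u$ and all the $x_i,y_i,z_i$ lie in one part. Adding $w$ and $t$ to that part makes $\mathcal S\wedge\Lambda_n$ a clause, so its solvability is decidable. Then $D$ is computable, a contradiction. This proves Claim 2, and with Claim 1 the theorem.
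\end{proof}

The example locates the difficulty in \cite[Section 7]{Sch}. There a component that fills to a solid torus is replaced by its meridian, whose coordinates $(q+ap,p)$ are treated as affine functions of the unknown slopes. For a bead with two filling tori, both $a$ and $p$ are unknowns, so $q+ap$ is not affine.

\end{document}
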